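\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Optimal dimension bounds in monotonicity methods]{Exact and optimal dimension bounds in monotonicity methods for the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35R30, 35P15, 35P20}
\keywords{inverse problems, Helmholtz equation, monotonicity method, transmission eigenvalues}

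\begin{abstract}
If two coefficients of the Helmholtz equation in a Lipschitz domain in $\R^n$ satisfy $q_1\le q_2$, then the difference $\Lambda(q_2)-\Lambda(q_1)$ of the Neumann-to-Dirichlet operators has finitely many negative eigenvalues. Harrach, Pohjola and Salo bounded their number by a difference of Neumann counting functions, which grows like $k^n$ with the frequency $k$. We determine the number exactly for all bounded coefficients: the defect in their bound is an index of the interior transmission problem. For positive coefficients we then show that the number is $O(k^{n-1})$ for inclusions with coefficients of bounded variation, and $O(k^{n-1+1/(s+1)})$ for every ordered pair in $C^s$, $s>0$. Both exponents are optimal. For measurable coefficients the earlier bound can be attained at all frequencies.
\end{abstract}

\maketitle

\section{Introduction}

Monotonicity methods locate inclusions in a medium by comparing boundary measurements in the sense of quadratic forms \cite{TR02,HU13}. At positive frequency, an inequality between two coefficients yields an inequality between the measurements only after a finite dimensional space has been discarded \cite{HPS19a,GH18}. The dimension of this space tells how many eigenvalues of the wrong sign a comparison has to tolerate. In this article we compute this dimension and find its rate of growth with the frequency.

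We use the setting of \cite{HPS19b}. Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain, $n\ge2$, and functions are real valued. Given $q\in L^\infty(\Omega)$, a frequency $k>0$ is called non-resonant if the problem
\begin{equation}\label{neumann}
(\Delta+k^2q)u=0\ \text{ in }\Omega,\qquad \p_\nu u=g\ \text{ on }\p\Omega
\end{equation}
is uniquely solvable in $H^1(\Omega)$ for each $g\in L^2(\p\Omega)$. The Neumann-to-Dirichlet (ND) operator $\Lambda(q):g\mapsto u|_{\p\Omega}$ is then compact and self-adjoint on $L^2(\p\Omega)$. We write $d(q)$ for the number of positive Neumann eigenvalues of $\Delta+k^2q$, and $d(q_1,q_2)$ for the number of negative eigenvalues of $\Lambda(q_2)-\Lambda(q_1)$, both with multiplicity. Whenever $d(q_1,q_2)$ appears, $k$ is understood to be non-resonant for $q_1$ and $q_2$.

For $q_1\le q_2$, Harrach, Pohjola and Salo proved first that $d(q_1,q_2)\le d(q_2)$ \cite{HPS19a}, and then in \cite[Theorem 1.1]{HPS19b} that
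\begin{equation}\label{hps}
d(q_1,q_2)\le d(q_2)-d(q_1).
\end{equation}
They found cases of equality with small contrast. Their computations suggested that the inequality is strict for large contrast, but this was left unproved. The optimal size of the exceptional space is still described as an open question in \cite{EHW25}, which works with a linearized form of the monotonicity inequality.

Our first result turns \eqref{hps} into an identity. Put $V=q_2-q_1\ge0$ and
\begin{gather*}
\mathcal W=\{w\in H^2_0(\Omega)\,;\,(\Delta+k^2q_1)w\in V^{1/2}L^2(\Omega)\},\\
Q(w)=\int_{\{V>0\}}\frac{(\Delta+k^2q_1)w\;(\Delta+k^2q_2)w}{V}\,dx,\qquad w\in\mathcal W.
\end{gather*}
Let $\tau(q_1,q_2)$ be the largest dimension of a subspace of $\mathcal W$ on which $Q\le0$. If $V$ has a positive lower bound, then $\mathcal W=H^2_0(\Omega)$ and $Q$ is the usual fourth order form of the interior transmission problem \cite{RS91,PS08}.

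\begin{Theorem}\label{thm_exact}
Let $q_1,q_2\in L^\infty(\Omega)$ with $q_1\le q_2$, and let $k$ be non-resonant for both. Then
\[
d(q_1,q_2)=d(q_2)-d(q_1)-\tau(q_1,q_2).
\]
\end{Theorem}

We next consider high frequencies. If $q\in L^\infty(\Omega)$ has a positive lower bound, then Weyl's law (see \cite{BS80}) states that
\begin{equation}\label{weyl}
d(q)=c_nk^n\int_\Omega q^{n/2}\,dx+o(k^n),\qquad k\to\infty,
\end{equation}
with $c_n>0$. The right hand side of \eqref{hps} is therefore of order $k^n$ for any two distinct ordered coefficients of this kind. Under mild assumptions $\tau(q_1,q_2)$ cancels this leading term. For $s>0$ we denote by $C^s(\overline\Omega)$ the space of restrictions of functions in $C^{m,s-m}(\R^n)$, where $m=\lceil s\rceil-1$.

\begin{Theorem}\label{thm_upper}
Let $M^{-1}\le q_1\le q_2\le M$ in $\Omega$ for some $M\ge2$, and let $k\ge1$.
\begin{enumerate}
\item[(a)] Let $q_1,q_2\in BV(\Omega)$, and let $D\subset\Omega$ be an open set with Lipschitz boundary, possibly $D=\Omega$. Assume that $q_1=q_2$ outside $D$, and that for some $\alpha\ge0$ the ratio $(q_2-q_1)/\dist(\,\cdot\,,\p D)^\alpha$ lies between two positive constants in $D$ near $\p D$. Then, with $C$ independent of $k$,
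\[
d(q_1,q_2)\le Ck^{n-1}.
\]
\item[(b)] Let $q_1,q_2\in C^s(\overline\Omega)$, where $s>0$. Then
\[
d(q_1,q_2)\le Ck^{n-1+\frac1{s+1}},
\]
where $C$ depends only on $\Omega$, $M$, $s$ and the $C^s$ norms of $q_1$ and $q_2$.
\end{enumerate}
\end{Theorem}

Part (a) with $\alpha=0$ covers the standard situation in shape detection, where the coefficient jumps at the boundary of an inclusion. Part (b) assumes nothing about the way in which $q_2-q_1$ vanishes. Both follow from Theorem \ref{thm_general}, an estimate valid for all measurable coefficients between $M^{-1}$ and $M$. The bounds also hold for measurements on a part of the boundary, since a compression cannot increase the number of negative eigenvalues.

The proof of Theorem \ref{thm_upper} has two ingredients. The first is a localized monotonicity identity. It shows that a layer of width $r$ in which $krV\gtrsim1$ screens everything behind it. More precisely, each negative direction of $\Lambda(q_2)-\Lambda(q_1)$ produces waves whose sources lie in the unscreened region and are controlled by the size of the waves in that region. The second ingredient is a bound for the number of independent waves with this property. We split them according to their direction of propagation, treat that direction as time, and follow a Gram determinant built from the energy.

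None of the exponents can be lowered, on any domain.

\begin{Theorem}\label{thm_lower}
Let $\Omega\subset\R^n$ be any bounded Lipschitz domain.
\begin{enumerate}
\item[(a)] For all constants $0<a<b$ one has $\limsup_{k\to\infty}k^{1-n}d(a,b)>0$.
\item[(b)] Let $s>0$. There is $c>0$ such that for every large $k$ one can find smooth $1\le q_1\le q_2$ with $\norm{q_j-1}_{C^s}\le1$ and
\[
d(q_1,q_2)\ge ck^{n-1+\frac1{s+1}}.
\]
There is also a fixed pair $1\le q_1\le q_2$ in $C^s(\overline\Omega)$ for which $d(q_1,q_2)\ge k^{n-1+\frac1{s+1}}/\log k$ along a sequence $k\to\infty$.
\item[(c)] There is a compact set $K\subset\Omega$ such that $q_1=1$ and $q_2=1+\mathbf 1_K$ give equality in \eqref{hps} at every non-resonant frequency, and $d(q_1,q_2)\ge ck^n$ for large $k$.
\end{enumerate}
\end{Theorem}

For constant coefficients, these results account for the drops of $d(a,b)$ as a function of $b$ that were observed numerically in \cite[Section 4.3]{HPS19b}. The drops occur at transmission eigenvalues. On the unit square with $a$ and $k$ fixed, $d(a,b)$ grows like $\sqrt b$, whereas $d(b)-d(a)$ grows like $b$; see Theorem \ref{thm_constant}. We point out that the high frequency estimates, unlike Theorem \ref{thm_exact}, use positivity of the coefficients. We also leave aside the question of whether bounded variation is needed in Theorem \ref{thm_upper}(a).

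We now turn to related work and to the origin of the methods. Friedlander \cite{Fri91} expressed the number of negative eigenvalues of a single Dirichlet-to-Neumann map through the Neumann and Dirichlet counting functions, and Safarov \cite{Saf08} gave an abstract version. Theorem \ref{thm_exact} is an analogue for a difference of two maps. Its proof combines the Birman--Schwinger principle with an index count that is standard for indefinite inner products \cite{Bog74}. The link between transmission eigenvalues and the signs of eigenvalues of measurement operators is known from the inside--outside duality \cite{KL13} and from the work of Lakshtanov and Vainberg \cite{LV12,LV15}, which is the closest to ours apart from \cite{HPS19b}. For smooth coefficients that differ on the boundary, \cite{LV15} follows the negative eigenvalues of an operator built from two Dirichlet-to-Neumann maps as $k$ varies. An estimate for their number leads there to a signed Weyl law for transmission eigenvalues with remainder $O(k^{n-1/n})$.

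Our counting estimate, Lemma \ref{lemma_space}, is in the spirit of pointwise bounds for the spectral shift function \cite{Sob93}. Its proof was suggested by Matsaev's weak type theorem for Volterra operators \cite{GK70}. Determinants and traces of Gram matrices are used to bound dimensions of solution spaces in \cite{Li97}. Energy estimates in a distinguished space variable are used for rough coefficients in \cite{Smi06}.

Section \ref{sec_exact} contains the proof of Theorem \ref{thm_exact}. Theorems \ref{thm_upper} and \ref{thm_lower} are proved in Sections \ref{sec_upper} and \ref{sec_lower}, and Section \ref{sec_constant} deals with constant coefficients.

\section{Exact formula for the number of negative eigenvalues}\label{sec_exact}

For a quadratic form on a vector space and a subspace $X$, let $n_-(X)$ and $n_\le(X)$ be the largest dimensions of subspaces of $X$ on which the form is negative definite and negative semidefinite, respectively. By Sylvester's law of inertia, $n_-$ is additive over direct sums that are orthogonal with respect to the form.

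\begin{Lemma}\label{lemma_index}
Let $A$ be an invertible self-adjoint operator on a Hilbert space $H$ such that $\Id-A$ is compact. Let $X\subset H$ be a subspace and $Z=(AX)^\perp$. Then the form $(Af,f)$ satisfies
\[
n_-(H)=n_-(X)+n_\le(Z).
\]
\end{Lemma}

\begin{proof}
Taking the closure of $X$ changes neither $n_-(X)$ nor $Z$, so let $X$ be closed. The compression of $A$ to $X$ is a compact perturbation of the identity. Write $X=X_-\oplus X_0\oplus X_+$ according to the sign of its eigenvalues. Then $X_-$ and $X_0$ have finite dimension, and the compression is invertible on $X'=X_-\oplus X_+$. Hence $H$ is the direct sum of $X'$ and $H'=(AX')^\perp$, and
\[
p:=n_-(H')=n_-(H)-\dim X_-=n_-(H)-n_-(X).
\]
Moreover $X_0\subset Z=H'\cap(AX_0)^\perp$.

Since $A$ is injective, $n_\le(H)=n_-(H)$. If the form is negative semidefinite on $Y\subset Z$, then it is so on the direct sum $X_-+Y$. Thus $\dim Y\le p$. Conversely, let the form be negative definite on $Y\subset H'$, where $\dim Y=p$. Then $\dim(Y\cap Z)\ge p-\dim X_0$. As $X_0$ is orthogonal to $Z$ with respect to the form, the sum $(Y\cap Z)+X_0$ is direct and the form is negative semidefinite on it. This gives $n_\le(Z)\ge p$.
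\end{proof}

The following notation is used here and in Section \ref{sec_upper}. Put $h=1/k$ and
\[
P_j=-h^2\Delta-q_j,\qquad a_j(u,v)=\int_\Omega(h^2\nabla u\cdot\nabla v-q_juv)\,dx,
\]
so that $P_2=P_1-V$. The index $n_-$ of $a_j$ on $H^1(\Omega)$ equals $d(q_j)$. The operator $P_j$ is self-adjoint in $L^2(\Omega)$ on the domain
\[
\mathcal D=\{u\in H^1(\Omega)\,;\,\Delta u\in L^2(\Omega),\ \p_\nu u|_{\p\Omega}=0\},
\]
and we denote its compact inverse by $R_j$. Given $g\in L^2(\p\Omega)$, let $u_j$ solve \eqref{neumann} with $q=q_j$, that is, $a_j(u_j,\varphi)=h^2\int_{\p\Omega}g\varphi\,dS$ for all $\varphi\in H^1(\Omega)$. Then
\begin{gather}
h^2((\Lambda(q_2)-\Lambda(q_1))g,g)=a_1(u_1,u_2)-a_2(u_2,u_1)=\int_\Omega Vu_1u_2\,dx,\label{basic}\\
u_2-u_1\in\mathcal D,\qquad P_1(u_2-u_1)=Vu_2,\qquad P_2(u_2-u_1)=Vu_1.\label{difference}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm_exact}]
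Let $H$ be the space of functions in $L^2(\Omega)$ that vanish on $\{V=0\}$, and consider on $H$ the operator
\[
A=\Id-V^{1/2}R_1V^{1/2}.
\]
By the resolvent identity it has the inverse $\Id+V^{1/2}R_2V^{1/2}$. We identify the three terms in Lemma \ref{lemma_index} for $X=\{V^{1/2}u_2\,;\,g\in L^2(\p\Omega)\}$.

\medskip
{\it Step 1:} $n_-(H)=d(q_2)-d(q_1)$.

Let $(u,f)\in H^1(\Omega)\times H$ and put $\tilde u=u-R_1V^{1/2}f$. Then
\[
a_2(u,u)+\norm{f-V^{1/2}u}^2=a_1(\tilde u,\tilde u)+(Af,f),
\]
since both sides equal $a_1(u,u)-2(V^{1/2}u,f)+\norm f^2$. The negative index of this form is $d(q_2)$ according to the left side, and $d(q_1)+n_-(H)$ according to the right side.

\medskip
{\it Step 2:} $n_-(X)=d(q_1,q_2)$.

By \eqref{difference} we have $AV^{1/2}u_2=V^{1/2}u_1$. Hence \eqref{basic} equals $(Af,f)$ with $f=V^{1/2}u_2$, and $g\mapsto f$ is a linear map onto $X$.

\medskip
{\it Step 3:} $n_\le(Z)=\tau(q_1,q_2)$.

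Let $f\in H$ and $w=R_1V^{1/2}f$. Then
\[
(f,AV^{1/2}u_2)=(V^{1/2}f,u_1)=a_1(w,u_1)=h^2\int_{\p\Omega}gw\,dS.
\]
Thus $f\in Z$ if and only if $w\in\mathcal D\cap H^1_0(\Omega)$. The latter space is $H^2_0(\Omega)$. Indeed, the zero extension of any of its elements has its Laplacian in $L^2(\R^n)$ and so belongs to $H^2(\R^n)$, and $\Omega$ is Lipschitz. It follows that $f\mapsto w$ is a bijection from $Z$ to $\mathcal W$. Finally, $P_1w=V^{1/2}f$ and $P_2w=V^{1/2}Af$, so $Q(w)=k^4(Af,f)$.
\end{proof}

\section{Upper bounds at high frequency}\label{sec_upper}

Let $M\ge2$ and $M^{-1}\le q_1\le q_2\le M$. We extend coefficients by the value $1$ outside $\Omega$, and measure their regularity by
\[
\omega(q,h)=\sup_{|y|\le h}\int_{\R^n}|q(x+y)-q(x)|\,dx.
\]
For $x\in\Omega$ let $\rho(x)$ be the supremum of all $r>0$ such that
\[
B(x,r)\subset\Omega\qquad\text{and}\qquad\esssup_{B(x,r)}V\le M\essinf_{B(x,r)}V,
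\]
with $\rho(x)=0$ if there is no such $r$. These conditions pass to smaller balls, so $\rho$ is Lipschitz with constant $1$. The set
\[
E=\{x\in\Omega\,;\,k\rho(x)V(x)\le1\}
\]
is the region where the contrast is too weak or too irregular to act as a screen.

\begin{Theorem}\label{thm_general}
Let $M^{-1}\le q_1\le q_2\le M$ be measurable and let $k=1/h\ge1$. Let $G$ be an open set, possibly empty, such that $\overline G\subset\Omega$ and $k\rho V>1$ a.e.\ in a neighbourhood of $\p G$. Then
\[
d(q_1,q_2)\le Ck^n\Big(h+\omega(q_1,h)+\omega(q_2,h)+\int_{E\setminus G}V\,dx\Big),
\]
where $C$ depends only on $\Omega$ and $M$.
\end{Theorem}

For a weight $W\ge0$ we write $\norm v_W^2=\int Wv^2\,dx$ and $\norm f_{1/W}^2=\int f^2/W\,dx$. In the second integral $0/0=0$, and finiteness requires $f=0$ a.e.\ on $\{W=0\}$. We begin with the counting estimate in the whole space, at frequency one.

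\begin{Lemma}\label{lemma_space}
Let $M^{-1}\le q\le M$ and $0\le W\le M$ in $\R^n$, and let $L>0$. Let $S\subset H^2(\R^n)$ be a finite dimensional space such that
\[
\norm{(\Delta+q)v}_{1/W}\le L\norm v_W,\qquad v\in S.
\]
Then $\dim S\le C\big(\omega(q,1)+\int W\,dx\big)$, where $C=C(n,M,L)$.
\end{Lemma}

\begin{proof}
We may assume that the right hand side is finite. We may also assume that $W>0$, by replacing $W$ with $\max(W,\eps e^{-|x|})$ and letting $\eps\to0$ at the end. For $v\in S$ write $f=(\Delta+q)v$.

\medskip
{\it Step 1:} A weight adapted to convolutions.

Fix a radial $\chi\in C_c^\infty(\R^n)$ that equals $1$ near the origin. For $R\ge1$ let $\Phi_R$ be the convolution kernel of the Fourier multiplier $(1-\chi(\xi/R))/|\xi|^2$. This is a symbol of negative order, so $\Phi_R\in L^1$. By scaling, $\norm{\Phi_R}_{L^1}=R^{-2}\norm{\Phi_1}_{L^1}$. Fix $R$ such that
\begin{equation}\label{choiceR}
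2\sqrt2\,M(1+4L)\norm{\Phi_R}_{L^1}\le1/2.
\end{equation}
Let $\kappa_0$ be the multiple of $(1+|x|^2)^{-(n+2)/2}$ with integral one, and put
\[
\kappa=\frac12\Big(\kappa_0+\frac{|\Phi_R|}{\norm{\Phi_R}_{L^1}}\Big),\qquad
\mu(x)=\int\kappa_0(x-y)|q(x)-q(y)|\,dy.
\]
Then $\mu\le M$. Since $\norm{q(\cdot+y)-q}_{L^1}\le(1+|y|)\omega(q,1)$, we also have $\int\mu\le C\omega(q,1)$. As in the Rubio de Francia iteration, define
\[
U=\sum_{j=0}^\infty2^{-j}\kappa^{*j}*(W+\mu),
\]
where the term with $j=0$ is $W+\mu$. Then
\begin{equation}\label{weight}
W+\mu\le U\le4M,\qquad\kappa*U\le2U,\qquad\int U\le C\Big(\omega(q,1)+\int W\Big).
\end{equation}
In particular $\norm f_{1/U}\le L\norm v_U$ and $\norm f_U\le4ML\norm v_U$.

If a kernel satisfies $|\psi|\le B\kappa$, then $|\psi*\varphi|^2\le B^2\kappa*\varphi^2$. Since $\kappa$ is even, \eqref{weight} and duality give
\begin{equation}\label{conv}
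\norm{\psi*\varphi}_U\le\sqrt2B\norm\varphi_U,\qquad
\norm{\psi*\varphi}_{1/U}\le\sqrt2B\norm\varphi_{1/U}.
\end{equation}
This applies to every Schwartz function, and to $\Phi_R$ with $B=2\norm{\Phi_R}_{L^1}$.

\medskip
{\it Step 2:} Splitting into directions.

Cover the support of $\chi(\cdot/R)$ by finitely many tubes
\[
\{\xi\,;\,|\xi-(\xi\cdot e_i)e_i|^2<1/(2M)\},\qquad|e_i|=1.
\]
Using an even partition of unity, write $\chi(\cdot/R)=\sum_i\hat\psi_i$, where $\psi_i$ is a real Schwartz function and $\hat\psi_i$ has compact support in the $i$th tube. Put $v_i=\psi_i*v$. Since $v-\sum v_i=\Phi_R*(qv-f)$, \eqref{choiceR} and \eqref{conv} imply that $\norm{v-\sum v_i}_U\le\frac12\norm v_U$. Hence
\begin{equation}\label{low}
\norm v_U^2\le C\sum_i\norm{v_i}_U^2.
\end{equation}

The smooth function $\tilde q=\kappa_0*q$ satisfies $\tilde q\ge M^{-1}$ and $|\tilde q-q|\le\mu$. It also satisfies $|\nabla\tilde q|\le C\mu$, because $|\nabla\kappa_0|\le C\kappa_0$ and $\int\nabla\kappa_0=0$. We have
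\[
f_i:=(\Delta+\tilde q)v_i=\psi_i*f+r_i+(\tilde q-q)v_i,\qquad r_i=qv_i-\psi_i*(qv).
\]
The Cauchy--Schwarz inequality gives
\[
r_i(x)^2\le C\mu(x)\int\kappa_0(x-y)|q(x)-q(y)|v(y)^2\,dy,
\]
and so $\norm{r_i}_{1/U}^2\le C\int\mu v^2\le C\norm v_U^2$. Estimating the other two terms by \eqref{conv}, we obtain
\begin{equation}\label{source}
\norm{f_i}_{1/U}\le C\norm v_U.
\end{equation}

\medskip
{\it Step 3:} An energy inequality.

Let $\Sigma_i(t)=\{x\cdot e_i=t\}$ and $\p_i=e_i\cdot\nabla$, and let $\nabla_i'$ be the gradient along $\Sigma_i(t)$. Define quadratic forms in $v\in S$ by
\begin{gather*}
\mathcal E(t)=\sum_i\int_{\Sigma_i(t)}\big((\p_iv_i)^2-|\nabla_i'v_i|^2+\tilde qv_i^2\big),\\
Y(t)=\sum_i\int_{\Sigma_i(t)}U\big(v_i^2+(\p_iv_i)^2\big),\qquad
F(t)=\sum_i\int_{\Sigma_i(t)}\frac{f_i^2}U.
\end{gather*}
Each $v_i$ belongs to $H^m(\R^n)$ for all $m$. Thus $\mathcal E$ is of class $C^1$ and tends to zero as $t\to\pm\infty$. The restrictions of $v_i$ and $\p_iv_i$ to $\Sigma_i(t)$ have Fourier support in $\{|\xi'|^2\le1/(2M)\}$, so
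\[
\mathcal E(t)\ge\sum_i\int_{\Sigma_i(t)}\Big((\p_iv_i)^2+\frac{v_i^2}{2M}\Big).
\]
By Bernstein's inequality it follows that
\begin{equation}\label{point}
v_i(x)^2+(\p_iv_i(x))^2\le C\mathcal E(t),\qquad x\in\Sigma_i(t).
\end{equation}

By \eqref{low}, the form $Y_0=\int_\R Y(t)\,dt$ is positive definite on $S$. By \eqref{source} and \eqref{low}, there is $\eps=\eps(n,M,L)>0$ with $\eps\int_\R F\le\frac12Y_0$. Differentiating and integrating by parts along $\Sigma_i(t)$, we find for a.e.\ $t$ that
\begin{equation}\label{energy}
\mathcal E'(t)=\sum_i\int_{\Sigma_i(t)}\big(2f_i\,\p_iv_i+(\p_i\tilde q)v_i^2\big)\le\eps F(t)+CY(t).
\end{equation}

\medskip
{\it Step 4:} The Gram determinant.

Identify forms with their matrices in a fixed basis of $S$, and set
\[
\Gamma(t)=Y_0+\mathcal E(t)+\int_{-\infty}^tY+\eps\int_t^\infty F.
\]
This matrix is positive definite and locally absolutely continuous in $t$. It satisfies $\Gamma(-\infty)\le\frac32Y_0$ and $\Gamma(+\infty)=2Y_0$, and \eqref{energy} gives $\Gamma'\le CY$. Consequently
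\[
\log(4/3)\dim S\le\int_\R\frac d{dt}\log\det\Gamma\,dt\le C\int_\R\tr(\Gamma^{-1}Y)\,dt.
\]

Fix $t$ and choose a basis $(v^l)$ of $S$ that is orthonormal for $\Gamma(t)$. Since $\mathcal E(t)\le\Gamma(t)$, \eqref{point} bounds the norms of the functionals $v\mapsto v_i(x)$ and $v\mapsto\p_iv_i(x)$ with respect to $\Gamma(t)$. In other words,
\[
\sum_l\big(v_i^l(x)^2+(\p_iv_i^l(x))^2\big)\le C,\qquad x\in\Sigma_i(t).
\]
Thus $\tr(\Gamma(t)^{-1}Y(t))\le C\sum_i\int_{\Sigma_i(t)}U$. Integration in $t$ gives $\dim S\le C\int U$, and \eqref{weight} finishes the proof.
\end{proof}

The next lemma transfers this estimate to the Neumann problem.

\begin{Lemma}\label{lemma_domain}
Let $M^{-1}\le q\le M$ and $0\le W\le M$ in $\Omega$, let $0<h\le1$, and put $P=-h^2\Delta-q$. If $S\subset\mathcal D$ is a finite dimensional space on which $\norm{Pv}_{1/W}\le L\norm v_W$, then
\[
\dim S\le Ch^{-n}\Big(h+\omega(q,h)+\int_\Omega W\,dx\Big),\qquad C=C(\Omega,M,L).
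\]
\end{Lemma}

\begin{proof}
Let $\Omega_j=\{x\in\Omega\,;\,\dist(x,\p\Omega)<jh\}$ and $W_1=W+h+\mathbf 1_{\Omega_3}$. Then $W_1\le M+2$ and $\int_\Omega W_1\le\int_\Omega W+Ch$, and the hypothesis remains true with $W_1$ in place of $W$. For $j=1,2$ take a Lipschitz function $0\le\theta_j\le1$ with $\theta_j=1$ in $\Omega_j$, $\theta_j=0$ in $\Omega\setminus\Omega_{j+1}$ and $|\nabla\theta_j|\le1/h$. Testing $Pv$ against $\theta_2^2v$ and using the Neumann condition gives
\begin{equation}\label{layer}
h^2\int_{\Omega_2}|\nabla v|^2\le C\int_{\Omega_3}v^2+C\int_\Omega|v\,Pv|\le C\norm v_{W_1}^2,\qquad v\in S.
\end{equation}

Let $\tilde v$ be the image of $\theta_1v$ under a fixed bounded extension operator $H^1(\Omega)\to H^1(\R^n)$. By \eqref{layer}, $h\norm{\nabla\tilde v}\le C\norm v_{W_1}$. For $0<\eps\le1$, the set $\Omega_1$ meets at most $C\eps^{-n}h^{1-n}$ cubes of a grid with side $\eps h$. Let $S'$ consist of those $v\in S$ for which $\tilde v$ has mean zero on each of these cubes. The Poincar\'e inequality gives
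\[
\norm v_{L^2(\Omega_1)}\le C\eps\norm v_{W_1},\qquad v\in S'.
\]

Choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, $\zeta=1$ in $\Omega\setminus\Omega_1$, and $|\nabla^j\zeta|\le Ch^{-j}$ for $j=1,2$. Fix $\eps=\eps(\Omega,M,L)$ so small that $\norm v_{W_1}\le2\norm{\zeta v}_{W_1}$ on $S'$. In particular $v\mapsto\zeta v$ is injective on $S'$. By \eqref{layer},
\[
\norm{P(\zeta v)}_{1/W_1}\le\norm{Pv}_{1/W_1}+h^2\norm{2\nabla\zeta\cdot\nabla v+v\Delta\zeta}_{L^2(\Omega_2)}\le C\norm{\zeta v}_{W_1}.
\]
Extend $\zeta v$ and $W_1$ by zero, so that $\zeta v\in H^2(\R^n)$. After the change of variables $x=hy$, Lemma \ref{lemma_space} yields $\dim S'\le Ch^{-n}(\omega(q,h)+\int_\Omega W_1)$. Since $S'$ has codimension at most $Ch^{1-n}$ in $S$, the lemma follows.
\end{proof}

We now construct the cutoff function that removes the screened region.

\begin{Lemma}\label{lemma_cutoff}
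In the setting of Theorem \ref{thm_general}, let $W=V\mathbf 1_{E\setminus G}$. There is $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $(1-\eta)V=(1-\eta)W$ a.e.\ such that
\[
\norm{P_1(\eta u)}_{1/W}\le C(n,M)\norm u_W
\]
for all $u\in H^1(\Omega)$ satisfying $P_1u=0$ in $\Omega$.
\end{Lemma}

\begin{proof}
By the Vitali covering lemma, $\{\rho>0\}$ is covered by balls $B_i=B(x_i,r_i)$ with $r_i=\rho(x_i)/10>0$ such that the balls $\frac15B_i$ are disjoint. On $3B_i$ one has $7r_i\le\rho\le13r_i$. Hence $r_j\le2r_i$ whenever $3B_i$ meets $3B_j$, and each $3B_i$ meets at most $C$ of the balls $3B_j$. There is therefore a partition of unity on $\{\rho>0\}$ by nonnegative functions $\varphi_i\in C_c^\infty(2B_i)$ with $|\nabla^j\varphi_i|\le Cr_i^{-j}$ for $j=1,2$.

Put $m_i=\essinf_{10B_i}V$, so that $m_i\le V\le Mm_i$ a.e.\ in $10B_i$. Call $i$ \emph{thick} if $13Mkr_im_i\ge1$, and \emph{thin} otherwise. There are finitely many thick indices, since their radii are at least $h/(13M^2)$. If $i$ is thin, then $3B_i\subset E$ up to a null set.

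Let $\eta_0$ be the sum of $\varphi_i$ over the thick indices. As $\{\rho=0\}\subset E$, we have $\eta_0=1$ a.e.\ in $\Omega\setminus E$, and in particular $\eta_0=1$ near $\p G$. Define $\eta=1$ in $G$ and $\eta=\eta_0$ elsewhere. Then $\eta\in C_c^\infty(\Omega)$ and $(1-\eta)V=(1-\eta)W$.

A ball $3B_i$ with $i$ thin cannot meet $\p G$, so it is either contained in $G$ or disjoint from $G$. Let $I$ be the set of thin $i$ such that $3B_i\cap G=\emptyset$ and $2B_i$ meets $2B_j$ for some thick $j$. The function
\[
P_1(\eta u)=-h^2(2\nabla\eta\cdot\nabla u+u\Delta\eta)
\]
vanishes outside $\bigcup_{i\in I}2B_i$. For $i\in I$ and $j$ as above we have $r_i\ge r_j/2$ and $m_i\ge m_j/M$, whence
\[
h/r_i\le26M^2m_i\le C.
\]
Caccioppoli's inequality now gives $h^2\int_{2B_i}|\nabla u|^2\le C\int_{3B_i}u^2$. Since $W=V\ge m_i$ a.e.\ in $3B_i$, it follows that
\[
\int_{2B_i}\frac{|P_1(\eta u)|^2}W\le\frac C{m_i}\,\frac{h^2}{r_i^2}\int_{3B_i}u^2\le Cm_i\int_{3B_i}u^2\le C\int_{3B_i}Wu^2.
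\]
We sum over $i\in I$ and use the bounded overlap of the balls $3B_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Let $W$ and $\eta$ be as in Lemma \ref{lemma_cutoff}.

\medskip
{\it Step 1:} A localized monotonicity identity.

Given $g\in L^2(\p\Omega)$, put $w=u_2-u_1$ and
\[
v_1=\eta u_1,\qquad v_2=\eta u_1+w,\qquad f_j=P_jv_j.
\]
Both $v_1$ and $v_2$ lie in $\mathcal D$. By \eqref{difference},
\[
f_2=f_1+(1-\eta)Vu_1,\qquad(f_1,w)=(v_1,P_1w)=\int_\Omega\eta Vu_1u_2\,dx.
\]
Since $v_2=u_2-(1-\eta)u_1$, we get
\begin{align*}
(f_2,v_2)-(f_1,v_1)&=(f_1,w)+\int_\Omega(1-\eta)Vu_1v_2\,dx\\
&=\int_\Omega Vu_1u_2\,dx-\int_\Omega(1-\eta)^2Vu_1^2\,dx.
\end{align*}
In view of \eqref{basic}, this means that
\begin{equation}\label{localized}
h^2((\Lambda(q_2)-\Lambda(q_1))g,g)=\norm{(1-\eta)u_1}_W^2+(f_2,v_2)-(f_1,v_1).
\end{equation}
The case $\eta=0$, $W=V$ of this computation is the identity behind the monotonicity inequality of \cite{HPS19a}.

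\medskip
{\it Step 2:} The sources are controlled by the waves.

Let $g\ne0$ belong to the negative spectral subspace of $\Lambda(q_2)-\Lambda(q_1)$. By \eqref{localized}, $f_1$ and $f_2$ do not both vanish. Lemma \ref{lemma_cutoff} shows that $\norm{f_j}_{1/W}\le C\norm{u_1}_W$ for $j=1,2$. Using \eqref{localized} again, we obtain
\begin{align*}
\tfrac12\norm{u_1}_W^2&\le\norm{(1-\eta)u_1}_W^2+\norm{v_1}_W^2\\
&\le C\norm{u_1}_W(\norm{v_1}_W+\norm{v_2}_W)+\norm{v_1}_W^2.
\end{align*}
Thus $\norm{u_1}_W\le C(\norm{v_1}_W+\norm{v_2}_W)$, and for some $L=L(n,M)$,
\begin{equation}\label{control}
\norm{f_1}_{1/W}^2+\norm{f_2}_{1/W}^2\le L^2(\norm{v_1}_W^2+\norm{v_2}_W^2).
\end{equation}

\medskip
{\it Step 3:} Counting dimensions.

The operators $T_j=W^{1/2}R_jW^{1/2}$ are compact and self-adjoint on $L^2(\Omega)$. If $\phi_j=W^{-1/2}f_j$, then $T_j\phi_j=W^{1/2}v_j$. By Step 2, the pairs $\phi=(\phi_1,\phi_2)$ form a space of dimension $d(q_1,q_2)$, and on it \eqref{control} reads $\norm\phi\le L\norm{(T_1\oplus T_2)\phi}$. Let $X_j$ be spanned by the eigenvectors of $T_j$ whose eigenvalues have modulus at least $1/L$. The min-max principle gives
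\[
d(q_1,q_2)\le\dim X_1+\dim X_2.
\]
If $\varphi\in X_j$, then $v=R_jW^{1/2}\varphi$ satisfies $\norm{P_jv}_{1/W}\le\norm\varphi\le L\norm v_W$. In particular $\varphi\mapsto v$ is injective, and Lemma \ref{lemma_domain} gives the required bound for $\dim X_j$.
\end{proof}

To treat contrasts with an arbitrary zero set we need an elementary fact.

\begin{Lemma}\label{lemma_poly}
If $p$ is a real polynomial of degree at most $m$ on $\R$, $z\in\R$ and $\eps>0$, then
\[
\int_{\{|(t-z)p(t)|\le\eps\}}|p(t)|\,dt\le C_m\eps.
\]
\end{Lemma}

\begin{proof}
If $p\not\equiv0$, the set of integration is a union of at most $2m+2$ bounded intervals $I$. On the first or the last quarter $I'$ of $I$ one has $|t-z|\ge|I|/4$. Equivalence of norms on polynomials gives $|I|\sup_I|p|\le C_m|I|\sup_{I'}|p|\le4C_m\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Since $d(q_1,q_2)\le d(q_2)\le d(M)$, it suffices to consider large $k$.

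(a) The extended coefficients have finite total variation in $\R^n$, so $\omega(q_j,h)\le Ch$. After increasing $M$, the assumption on $V$ yields $r_0>0$ such that
\[
\rho(x)\ge\tfrac12\dist(x,\p D),\qquad M^{-1}\le\frac{V(x)}{\dist(x,\p D)^\alpha}\le M
\]
for a.e.\ $x\in D$ with $\dist(x,\p D)<2r_0$. For large $k$ we may thus take $G=\{x\in D\,;\,\dist(x,\p D)>r_0\}$ in Theorem \ref{thm_general}. Almost every point of $(D\cap E)\setminus G$ satisfies $\dist(x,\p D)\le Ch^{1/(\alpha+1)}$. Hence
\[
\int_{E\setminus G}V\,dx\le Ch^{\alpha/(\alpha+1)}h^{1/(\alpha+1)}=Ch,
\]
which proves (a).

(b) Put $\ell=h^{1/(s+1)}$ and $\delta=\ell^s=h/\ell$. We have $h+\omega(q_j,h)\le Ch^{\min(s,1)}\le C\delta$. By Theorem \ref{thm_general} with $G=\emptyset$, it is enough to show that
\begin{equation}\label{cube}
\int_{E\cap J}V\,dx\le C\delta\ell^n=Ch\ell^{n-1}
\end{equation}
for each cube $J$ of side $\ell$. Taylor's formula provides a polynomial $p$ of degree at most $m=\lceil s\rceil-1$ with $|V-p|\le C_0\delta$ in $3J\cap\Omega$, where $C_0\ge1$. The points where $V\le20C_0\delta$ contribute at most $C\delta\ell^n$ to \eqref{cube}.

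Let $x\in E\cap J$ with $V(x)>20C_0\delta$, and put $r=2h/V(x)$. Then
\[
|p(x)-V(x)|\le V(x)/20,\qquad\rho(x)<r\le\ell/10,\qquad rp(x)\le3h.
\]
At least one of the following holds:
\[
\text{(i)}\ \dist(x,\p\Omega)<r,\qquad\text{(ii)}\ \sup_{B(x,r)}|p-p(x)|>p(x)/10.
\]
Indeed, otherwise $B(x,r)\subset\Omega$ and $|V-V(x)|\le V(x)/3$ in this ball, which would give $\rho(x)\ge r$.

For small $\ell$, the set $\p\Omega\cap3J$ is contained in the graph of a Lipschitz function defined on a hyperplane $e_J^\perp$, with Lipschitz constant depending only on $\Omega$. In case (i), the line $x+\R e_J$ meets this graph at distance at most $Cr$ from $x$.

For case (ii), fix a finite set $\Theta$ of unit vectors such that a polynomial of degree at most $m$ vanishing on all lines $\R e$, $e\in\Theta$, is zero. By equivalence of norms and scaling, there is $e\in\Theta$ with
\[
\sup_{|t|\le r}\Big|\frac{p(x+te)}{p(x)}-1\Big|\ge c(n,m)>0.
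\]
Factorizing $p(x+te)/p(x)=\prod_l(1-t/z_l)$, we see that one of the complex roots satisfies $|z_l|\le Cr$.

In both cases there is $e\in\Theta\cup\{e_J\}$ and a point $z$ on the line $x+\R e$ such that
\[
|x-z|\,p(x)\le Ch.
\]
Here $z$ is either the intersection with the graph or the point given by the real part of a root of $p$ on the line. It is thus one of at most $m+1$ points that depend only on $J$ and on the line. By Lemma \ref{lemma_poly}, the integral of $p$ over the corresponding points $x$ of one line is at most $Ch$. Since $V(x)\le2p(x)$, Fubini's theorem in each of the finitely many directions gives \eqref{cube}.
\end{proof}

\section{Lower bounds at high frequency}\label{sec_lower}

Parts (b) and (c) of Theorem \ref{thm_lower} rest on Theorem \ref{thm_exact} and on the following observation. Suppose that $V=0$ outside a compact set $K\subset\Omega$ and that $\R^n\setminus K$ is connected. The zero extension of $w\in\mathcal W$ solves $(\Delta+k^2q_1)w=0$ in $\R^n\setminus K$, so unique continuation gives
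\begin{equation}\label{support}
\supp w\subset K,\qquad w\in\mathcal W.
\end{equation}
We use this to add a contrast that creates many Neumann eigenvalues without increasing $\tau$.

\begin{Lemma}\label{lemma_bumps}
Let $K\subset\Omega$ be a finite, possibly empty, union of disjoint closed balls, and let $1\le p_1\le p_2$ be smooth functions equal to $1$ outside $K$. Let $B$ be an open ball with $\overline B\subset\Omega\setminus K$, and let $s,\gamma>0$. There is $c>0$ with the following property. For every large $k$ there are $0\le\phi_1\le\phi_2$ in $C_c^\infty(B)$ with $\norm{\phi_j}_{C^s}\le\gamma$ such that $k$ is non-resonant for $q_j=p_j+\phi_j$, $j=1,2$, and
\[
d(q_1,q_2)\ge ck^{n-1+\frac1{s+1}}.
\]
\end{Lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi\not\equiv0$. Let $\eps>0$ be small and independent of $k$. Put $\ell=k^{-1/(s+1)}$ and $\delta=\eps\ell^s$, so that $k\ell\delta=\eps$.

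\medskip
{\it Step 1:} Choice of $\phi_1$ and $\phi_2$.

Take $0\le\psi\in C_c^\infty((-3/4,3/4)^n)$ with $\sum_{z\in\Z^n}\psi(\cdot-z)=1$, and define
\[
\Psi_\sigma(x)=\sum_{z\in\sigma+2\Z^n}\psi(x/\ell-z),\qquad\sigma\in\{0,1\}^n.
\]
These $2^n$ functions add up to $1$. Each is supported in a union of disjoint closed cubes of side $3\ell/2$, and $\norm{\ell^s\Psi_\sigma}_{C^s}\le C$.

Start from $t_0\chi$, where $0<t_0<\eps/2$, and add the functions $\delta\chi\Psi_\sigma$ one at a time, running $\lceil\ell^{-s}\rceil$ times through all $\sigma$. This produces an increasing chain with $2^n\lceil\ell^{-s}\rceil$ steps whose last member is at least $\eps\chi$. Every member $\phi$ satisfies
\[
\norm\phi_{C^s}\le C\eps,\qquad|\phi-t\chi|\le\delta\quad\text{for some }t\in[0,3\eps].
\]
We require that $C\eps\le\gamma$.

For fixed $k$ and $p$, the coefficient $p+t\chi$ is resonant for at most countably many $t$. Indeed, the corresponding Neumann eigenfunctions are mutually orthogonal in $L^2(\chi\,dx)$, and they are nonzero there by unique continuation. We can thus choose $t_0$ so that $k$ is non-resonant for all $p_j+\phi$ with $\phi$ in the chain.

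By \eqref{weyl}, $d(p_2+\eps\chi)-d(p_2+\eps\chi/2)\ge c'k^n$ for large $k$. Since $d(q)$ is monotone in $q$, there are consecutive members $\phi_1\le\phi_2$ of the chain such that, with $\tilde q=p_2+\phi_1$,
\begin{equation}\label{gain}
d(q_2)-d(\tilde q)\ge ck^n\ell^s=ck^{n-1+\frac1{s+1}}.
\end{equation}
For large $k$, the function $\phi_2-\phi_1$ is supported in finitely many disjoint closed cubes $J_i\subset B$ of side $3\ell/2$.

\medskip
{\it Step 2:} $Q(w)>0$ if $0\ne w\in\mathcal W$ is supported in one cube $J_i$.

Suppose that $Q(w)\le0$, and put $f=(\Delta+k^2q_1)w$. Since $V\le\delta$ in $B$,
\[
\norm f^2\le\delta\norm f_{1/V}^2\le-\delta k^2(f,w).
\]
Thus $\norm f\le\delta k^2\norm w$. Choose $p=1+t\chi$ with $0\le t\le3\eps$ and $|q_1-p|\le\delta$ in $B$. Then $F=(\Delta+k^2p)w$ satisfies $\norm F\le2\delta k^2\norm w$. With the origin at the centre of $J_i$, integration by parts gives the Rellich identity
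\[
-(F,2x\cdot\nabla w+(n-1)w)=\norm{\nabla w}^2+k^2\int(p+x\cdot\nabla p)w^2\,dx.
\]
For large $k$ one has $p+x\cdot\nabla p\ge1/2$ in $J_i$. By the Poincar\'e inequality, the left side is at most $C_n\ell\norm F\norm{\nabla w}$. Therefore
\[
k\norm w\le C_n\ell\norm F\le2C_n\eps k\norm w.
\]
If $2C_n\eps<1$, this forces $w=0$.

\medskip
{\it Step 3:} Conclusion.

By \eqref{support}, each $w\in\mathcal W$ splits as $w=w_0+\sum_{i\ge1}w_i$, with $w_0$ supported in $K$ and $w_i$ in $J_i$. The pieces belong to $\mathcal W$, and $Q(w)=Q(w_0)+\sum Q(w_i)$. Since $\tilde q=q_2$ on $K$, the function $w_0$ lies in the corresponding space for the pair $(q_1,\tilde q)$, with the same value of the form. By Step 2, on any subspace where $Q\le0$ the map $w\mapsto w_0$ is injective and $Q(w_0)\le0$. Hence $\tau(q_1,q_2)\le\tau(q_1,\tilde q)$. Applying Theorem \ref{thm_exact} to both pairs gives
\[
d(q_1,q_2)\ge d(q_2)-d(\tilde q)+d(q_1,\tilde q),
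\]
and the lemma follows from \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
(a) If $\lambda\in\R$ is not a Neumann eigenvalue of $-\Delta$, let $N(\lambda)$ be the number of negative eigenvalues of the ND operator for $\Delta+\lambda$. The negative index of a sum of two forms is at most the sum of their negative indices, so
\begin{equation}\label{subadd}
d(a,b)\ge N(k^2b)-N(k^2a).
\end{equation}
Let $N_{\rm N}(\lambda)$ and $N_{\rm D}(\lambda)$ count the Neumann and Dirichlet eigenvalues of $-\Delta$ in $[0,\lambda]$. Apply Lemma \ref{lemma_index} to the form $\int(|\nabla u|^2-\lambda u^2)$ on $H^1(\Omega)$, with $X$ the space of solutions with Neumann data in $L^2(\p\Omega)$. Then $Z=H^1_0(\Omega)$, and we recover the formula of \cite{Fri91},
\begin{equation}\label{friedlander}
N(\lambda)=N_{\rm N}(\lambda)-N_{\rm D}(\lambda).
\end{equation}

By \cite{Bro93}, the Neumann and Dirichlet heat traces of a bounded Lipschitz domain are
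\[
(4\pi t)^{-n/2}\Big(|\Omega|\pm\frac{\sqrt{\pi t}}2|\p\Omega|+o(\sqrt t)\Big),\qquad t\to0,
\]
with the plus sign in the Neumann case. Hence, for some $c>0$,
\[
t\int_0^\infty e^{-t\lambda}\big(N(b\lambda)-N(a\lambda)\big)\,d\lambda=c\big(b^{\frac{n-1}2}-a^{\frac{n-1}2}+o(1)\big)t^{-\frac{n-1}2}.
\]
If $d(a,b)=o(k^{n-1})$, then \eqref{subadd} would bound the left side from above by $o(t^{-(n-1)/2})$, a contradiction.

(b) The first statement is Lemma \ref{lemma_bumps} with $K=\emptyset$ and $\gamma=1$. For the second, take balls $B_1,B_2,\ldots$ with disjoint closures in $\Omega$, and apply the lemma successively in these balls, starting from $p_1=p_2=1$. At the $m$th step use $\gamma_m\le2^{-m}$ and a frequency $k_m\ge m+1$ so large that the constant $c$ of that step exceeds $1/\log k_m$. At a fixed frequency, non-resonance and a lower bound for $d(q_1,q_2)$ persist under small $L^\infty$ perturbations of the coefficients. If the $\gamma_m$ are chosen successively small enough, the limit pair in $C^s(\overline\Omega)$ therefore satisfies the claimed inequality at every $k_m$.

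(c) Let $K\subset\Omega$ be a product of $n$ compact nowhere dense subsets of $\R$ with positive measure. The complement of $K$ is a union of hyperplanes orthogonal to the coordinate axes, and it is connected since $n\ge2$. By \eqref{support}, each $w\in\mathcal W$ is supported in $K$. On almost every line parallel to the first axis, $w$ is continuous and vanishes on a dense set. Thus $w=0$, and $\tau(q_1,q_2)=0$ for all $k$. Theorem \ref{thm_exact} and \eqref{weyl} now give
\[
d(q_1,q_2)=d(q_2)-d(q_1)=c_n(2^{n/2}-1)|K|k^n+o(k^n).\qedhere
\]
\end{proof}

\section{The case of constant coefficients}\label{sec_constant}

For constant coefficients we may take $k=1$. Given $a,\beta\in\R$, let
\[
m(a,\beta)=\dim\{w\in H^2_0(\Omega)\,;\,(\Delta+a)(\Delta+\beta)w=0\text{ in }\Omega\}.
\]
The numbers $\beta$ with $m(a,\beta)>0$ are the interior transmission eigenvalues relative to the fixed background $a$. We write $b_+=\max(b,0)$.

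\begin{Theorem}\label{thm_constant}
Let $k=1$ be non-resonant for the real constants $a<b$.
\begin{enumerate}
\item[(a)] One has
\[
d(a,b)=d(b)-d(a)-\sum_{a<\beta\le b}m(a,\beta).
\]
\item[(b)] One has $d(a,b)\le C(1+b_+)^{(n-1)/2}$, where $C$ depends only on $\Omega$. If $\Omega=(0,1)^2$, then also
\[
d(a,b)\ge\frac2\pi\big(\sqrt{b_+}-\sqrt{a_+}\big)-2.
\]
\item[(c)] For every $a$ outside a countable set, the function $b\mapsto d(a,b)$ has infinitely many downward jumps. They are located at the transmission eigenvalues $\beta>a$ and have size $m(a,\beta)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) For any real $a$, the operator $\Delta+a$ is injective on $H^2_0(\Omega)$. By compactness, $\langle w,w'\rangle=((\Delta+a)w,(\Delta+a)w')$ is then an equivalent inner product on $H^2_0(\Omega)$. Define a compact self-adjoint operator $T$ on this space by $\langle Tw,w'\rangle=-((\Delta+a)w,w')$. Then
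\[
(b-a)Q(w)=\langle w-(b-a)Tw,w\rangle,\qquad m(a,\beta)=\dim\ker(\Id-(\beta-a)T).
\]
Thus $\tau(a,b)$ is the number of eigenvalues of $T$ in $[1/(b-a),\infty)$, which is the sum in (a). Now use Theorem \ref{thm_exact}.

(b) First let $1\le a<b\le3a$. Apply Theorem \ref{thm_general} at the frequency $\sqrt a$ to the coefficients $1$ and $b/a$, with $M=3$ and $G=\emptyset$. Here $V$ is constant and $\rho=\dist(\,\cdot\,,\p\Omega)$. Hence $\int_EV=V|\{\rho\le h/V\}|\le Ch$ uniformly in $V$, and $d(a,b)\le Ca^{(n-1)/2}$.

In general, fix non-resonant constants $b_j\in(2^j,\frac32\cdot2^j)$ for $j\ge0$, and cut the interval $(a,b)$ at those $b_j$ that it contains. Then $d(a,b)$ is at most the sum of $d(a',b')$ over the pieces $(a',b')$. There is at most one piece below $b_0$, and it contributes at most $d(b_0)$. A piece inside $[b_j,b_{j+1}]$ contributes at most $C2^{j(n-1)/2}$. Summing over $j$ gives the upper bound.

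On the unit square, \eqref{friedlander} shows that $N(\lambda)$ is the number of pairs of nonnegative integers $(l_1,l_2)$ with $l_1l_2=0$ and $\pi^2(l_1^2+l_2^2)\le\lambda$. Thus $|N(\lambda)-\frac2\pi\sqrt{\lambda_+}|\le1$. The lower bound follows from \eqref{subadd}, which holds for constants of any sign.

(c) The function $m$ is symmetric. By the proof of (a), for each Neumann eigenvalue $\lambda$ of $-\Delta$ there are only countably many $a$ with $m(a,\lambda)>0$. For $a$ outside a countable set, no transmission eigenvalue is therefore a Neumann eigenvalue, and (a) gives the positions and sizes of the downward jumps. There are infinitely many of them, since by (a), (b) and \eqref{weyl} the sum in (a) tends to infinity with $b$.
\end{proof}

\begin{Remark}
One of the computations in \cite[Section 4.3]{HPS19b} concerns $\Omega=(0,1)^2$ and $a=-10$. For $w=\sin^2(\pi x_1)\sin^2(\pi x_2)$ one finds
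\[
(b-a)Q(w)=2\pi^4-\frac{3\pi^2}8(a+b)+\frac9{64}ab.
\]
This is negative when $a=-10$ and $b\ge46$. In that example, \eqref{hps} is thus strict for every non-resonant $b\ge46$.
\end{Remark}

\begin{thebibliography}{HPS19b}

\bibitem[BS80]{BS80}
M.~Sh. Birman and M.~Z. Solomjak.
\newblock {\em Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory}.
\newblock Amer. Math. Soc. Transl. Ser. 2, vol. 114, 1980.

\bibitem[Bog74]{Bog74}
J.~Bogn\'ar.
\newblock {\em Indefinite inner product spaces}.
\newblock Springer, 1974.

\bibitem[Bro93]{Bro93}
R.~M. Brown.
\newblock The trace of the heat kernel in Lipschitz domains.
\newblock {\em Trans. Amer. Math. Soc.}, 339:889--900, 1993.

\bibitem[EHW25]{EHW25}
S.~Eberle-Blick, B.~Harrach, and X.~Wang.
\newblock A monotonicity-based regularization approach to shape reconstruction for the Helmholtz equation.
\newblock arXiv:2508.11439, 2025.

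\bibitem[Fri91]{Fri91}
L.~Friedlander.
\newblock Some inequalities between Dirichlet and Neumann eigenvalues.
\newblock {\em Arch. Rational Mech. Anal.}, 116:153--160, 1991.

\bibitem[GH18]{GH18}
R.~Griesmaier and B.~Harrach.
\newblock Monotonicity in inverse medium scattering on unbounded domains.
\newblock {\em SIAM J. Appl. Math.}, 78:2533--2557, 2018.

\bibitem[GK70]{GK70}
I.~C. Gohberg and M.~G. Krein.
\newblock {\em Theory and applications of Volterra operators in Hilbert space}.
\newblock Amer. Math. Soc., 1970.

\bibitem[HPS19a]{HPS19a}
B.~Harrach, V.~Pohjola, and M.~Salo.
\newblock Monotonicity and local uniqueness for the Helmholtz equation.
\newblock {\em Anal. PDE}, 12:1741--1771, 2019.

\bibitem[HPS19b]{HPS19b}
B.~Harrach, V.~Pohjola, and M.~Salo.
\newblock Dimension bounds in monotonicity methods for the Helmholtz equation.
\newblock {\em SIAM J. Math. Anal.}, 51:2995--3019, 2019.

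\bibitem[HU13]{HU13}
B.~Harrach and M.~Ullrich.
\newblock Monotonicity-based shape reconstruction in electrical impedance tomography.
\newblock {\em SIAM J. Math. Anal.}, 45:3382--3403, 2013.

\bibitem[KL13]{KL13}
A.~Kirsch and A.~Lechleiter.
\newblock The inside--outside duality for scattering problems by inhomogeneous media.
\newblock {\em Inverse Problems}, 29:104011, 2013.

\bibitem[Li97]{Li97}
P.~Li.
\newblock Harmonic sections of polynomial growth.
\newblock {\em Math. Res. Lett.}, 4:35--44, 1997.

\bibitem[LV12]{LV12}
E.~Lakshtanov and B.~Vainberg.
\newblock Bounds on positive interior transmission eigenvalues.
\newblock {\em Inverse Problems}, 28:105005, 2012. arXiv:1206.3782.

\bibitem[LV15]{LV15}
E.~Lakshtanov and B.~Vainberg.
\newblock Sharp Weyl law for signed counting function of positive interior transmission eigenvalues.
\newblock {\em SIAM J. Math. Anal.}, 47:3212--3234, 2015. arXiv:1401.6213.

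\bibitem[PS08]{PS08}
L.~P\"aiv\"arinta and J.~Sylvester.
\newblock Transmission eigenvalues.
\newblock {\em SIAM J. Math. Anal.}, 40:738--753, 2008.

\bibitem[RS91]{RS91}
B.~P. Rynne and B.~D. Sleeman.
\newblock The interior transmission problem and inverse scattering from inhomogeneous media.
\newblock {\em SIAM J. Math. Anal.}, 22:1755--1762, 1991.

\bibitem[Saf08]{Saf08}
Y.~Safarov.
\newblock On the comparison of the Dirichlet and Neumann counting functions.
\newblock arXiv:0812.2554, 2008.

\bibitem[Smi06]{Smi06}
H.~F. Smith.
\newblock Sharp $L^2\to L^q$ bounds on spectral projectors for low regularity metrics.
\newblock {\em Math. Res. Lett.}, 13:967--974, 2006.

\bibitem[Sob93]{Sob93}
A.~V. Sobolev.
\newblock Efficient bounds for the spectral shift function.
\newblock {\em Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 58:55--83, 1993.

\bibitem[TR02]{TR02}
A.~Tamburrino and G.~Rubinacci.
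\newblock A new non-iterative inversion method for electrical resistance tomography.
\newblock {\em Inverse Problems}, 18:1809, 2002.

\end{thebibliography}

\end{document}
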